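# How small can a map into a syzygy module be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Evans–Griffith syzygy theorem from modules to homomorphisms. Over a local ring containing a field, suppose that a map into an $n^{\rm th}$ syzygy of finite projective dimension is nonzero on some higher Tor with the residue field. We show that its rank is at least $n$, and that its $t\times t$ minors generate an ideal of grade at least $n-t+1$. These bounds are sharp. It follows that the higher Betti numbers of any module of rank $r$ over a regular local ring containing a field are bounded by those of the $r+1$ modules that obstruct its being an $(r+1)^{\rm st}$ syzygy. The proof uses Frobenius and symmetric powers.

---

The rank of a module over a local ring $(R,\mathfrak m,k)$ limits its homological behavior. The generalized principal ideal theorem of Eisenbud and Evans [1976] and Bruns [1981] bounds the height of the order ideal of an element of $\mathfrak mM$ by the rank of $M$. The syzygy theorem of Evans and Griffith [1981] says that a nonfree $n^{\rm th}$ syzygy of finite projective dimension has rank at least $n$. Eisenbud, Huneke and Ulrich [2003] defined the Rees algebra of a module in order to prove further results of this kind, in particular on heights of ideals of minors (see their paper [2004]).

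Their definition can be computed from a *versal* map $M\to X^0$, obtained by dualizing a surjection from a free module onto $M^*$. Dualizing a whole free resolution of $M^*$ continues this map to a complex
$$0\to M\to X^0\to X^1\to X^2\to\cdots .$$
Write $E_0(M),E_1(M),\dots$ for its homology modules, beginning at $M$. Thus $E_0(M)$ and $E_1(M)$ are the kernel and cokernel of $M\to M^{**}$, and $E_i(M)=\operatorname{Ext}^{i-1}_R(M^*,R)$ for $i\ge2$. Over a regular ring, $M$ is an $n^{\rm th}$ syzygy exactly when the first $n$ of these vanish (Auslander and Bridger [1969]). So the syzygy theorem says that a module of rank $r$ is free if $E_0(M),\dots,E_r(M)$ are zero. It gives no information when they are not.

The purpose of this paper is to show that these $r+1$ modules always control the resolution of $M$. For this one needs a syzygy theorem for maps.

The usual proof of the syzygy theorem does not seem to yield one. It shows that a minimal generator has an order ideal of large grade, factors out that generator, and inducts on the rank; see Bruns [1992] and Simon and Strooker [2003] for strong forms of the argument. A map that is nonzero on a higher Tor, however, need not hit any minimal generator. A second proof, due to Ein [1985], uses the vanishing theorem of Le Potier, and applies to vector bundles on complex projective space.

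Our approach is to apply symmetric powers to the complex $X$ in characteristic $p$. The main result is the following.

**Theorem 0.1.** *Let $(R,\mathfrak m,k)$ be a Noetherian local ring containing a field. Let $M$ be a finitely generated module of finite projective dimension, with an exact sequence*
$$0\to M\to F_{n-1}\to\cdots\to F_0$$
*in which the $F_i$ are finitely generated and free. Let $f:L\to M$ be a map from a finitely generated module, and let $u$ be the composite of a surjection $R^m\to L$, the map $f$, and the inclusion $M\subset F_{n-1}$. If $\operatorname{Tor}_j^R(f,k)\ne0$ for some $j\ge1$, then*
$$\operatorname{grade} I_t(u)\ \ge\ n-t+1\qquad\text{for } 1\le t\le n .$$
*In particular $f$ has rank at least $n$.*

The syzygy theorem is the case where $f$ is the identity. Write $\beta_j(M)=\dim_k\operatorname{Tor}^R_j(M,k)$.

**Theorem 0.2.** *Let $R$ be a regular local ring containing a field, and let $M$ be any finitely generated $R$-module of rank $r$. Then*
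$$\beta_j(M)\ \le\ \sum_{i=0}^{r}\beta_{j+i}\big(E_i(M)\big)\qquad\text{for all } j\ge1 .$$

In Section 1 we prove a version of Theorem 0.1 for maps of free complexes. It also contains the equicharacteristic canonical element theorem and the generalized principal ideal theorem for $\mathfrak m$-primary order ideals. In Section 2 we deduce Theorem 0.2 and apply it to depth and to three-generated ideals.

In mixed characteristic we fall short of these statements. We obtain the grade bound only for $I_t(u)+pR$, where $p=\operatorname{char}k$, and we need one more term in the sum of Theorem 0.2. This is so even though the syzygy theorem itself holds there, by André [2018].

Several ideas are borrowed. We use Frobenius followed by the Koszul complex of a symmetric algebra. This composite appears in the functor cohomology of Franjou, Lannes and Schwartz [1994], and Arapura [2004] used a related complex of Carter and Lusztig to prove Le Potier's theorem in characteristic $p$. We extend functors to complexes by the method of Dold and Puppe [1961]. Avramov, Iyengar and Neeman [2018] extended the intersection theorems to morphisms of perfect complexes, and our last step with a big Cohen–Macaulay module resembles theirs. Their hypotheses concern lengths of complexes, where ours concern ranks of maps.

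## 1. Maps of Free Complexes

Throughout, rings are Noetherian, and the free modules in all complexes are finitely generated. We set $\operatorname{codim}I=\dim R-\dim R/I$. The unit ideal has infinite grade and codimension.

The following example shows that none of the inequalities in Theorem 0.1 can be improved.

**Example 1.1.** Let $R=k[[y_0,\dots,y_n]]$, let $F$ be the Koszul complex on $y_0^2,\dots,y_n^2$, and let $M$ be the image of $F_n\to F_{n-1}$. Put
$$L=R^{n+1}/R(y_0,\dots,y_n),\qquad\text{and note that}\qquad M\cong R^{n+1}/R(y_0^2,\dots,y_n^2).$$
Define $f:L\to M$ by $e_l\mapsto y_le_l$. It carries the relation of $L$ to the relation of $M$, so $\operatorname{Tor}_1(f,k)$ is an isomorphism. The image of $f$ lies in $\mathfrak mM$.

If a prime avoids exactly $s\ge1$ of the variables, then $u$ has rank $s-1$ modulo that prime. Hence the minimal primes of $I_t(u)$ are generated by $n-t+1$ variables, and $\operatorname{grade}I_t(u)=n-t+1$ for $1\le t\le n$.

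The hypothesis $j\ge1$ is also needed: a map $R\to M$ hitting a minimal generator has rank one.

We will pass to quotient rings, so we need a condition weaker than acyclicity.

**Definition 1.2.** Let $F:0\to F_s\to\cdots\to F_0\to0$ be a complex of free modules over a local ring, with maps $\partial_m:F_m\to F_{m-1}$. Set $r_m=\sum_{a\ge m}(-1)^{a-m}\operatorname{rank}F_a$. We call $F$ *standard* if $r_m\ge0$ and $\operatorname{codim}I_{r_m}(\partial_m)\ge m$ for $1\le m\le s$.

An acyclic complex satisfies $\operatorname{grade}I_{r_m}(\partial_m)\ge m$, by Buchsbaum and Eisenbud [1973], and so is standard. The Koszul complex of a system of parameters is standard as well. We use two results of Hochster [1975], in the form given by Bruns and Herzog [1998, 8.4.1, 8.5.4, 9.1.8].

- **(H1)** A local ring containing a field has a module $B$, not necessarily finitely generated, such that $B\ne\mathfrak mB$ and $F\otimes B$ is acyclic for every standard complex $F$. Any balanced big Cohen–Macaulay module will do.
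- **(H2)** Suppose that a finite system of polynomial equations over $\mathbb Z$, in unknowns $x_1,\dots,x_d,y_1,\dots,y_m$, has a solution in a local ring containing a field, with $x_1,\dots,x_d$ a system of parameters. Then it has such a solution in a local ring of prime characteristic.

**Theorem 1.3.** *Let $(R,\mathfrak m,k)$ be a local ring and let $p\ge0$ be the characteristic of $k$. Let $F$ be a standard complex, let $G$ be a complex of free modules in nonnegative degrees, and let $\varphi:G\to F$ be a map of complexes with $H_j(\varphi\otimes k)\ne0$. For $1\le t\le i<j$, the ideal $J=I_t(\partial_i\varphi_i)+pR$ satisfies*
$$\operatorname{codim}J\ge i-t+1 .$$
*If $F$ is acyclic, then $\operatorname{grade}J\ge i-t+1$.*

Note that $pR=0$ when $R$ contains a field. The essential case is the following.

**Proposition 1.4.** *Let $R$ be a local ring containing a field, and let $\varphi:G\to F$ be a map from a complex of free modules in nonnegative degrees to a standard complex. If $I_i(\partial_i\varphi_i)=0$ for some $i\ge1$, then $H_j(\varphi\otimes k)=0$ for every $j>i$.*

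The proof requires a construction and two lemmas. Let $R$ have prime characteristic $p$, fix $r\ge0$, and choose $q=p^e>r$. Write $\Phi$ for base change along the $e^{\rm th}$ power of Frobenius. For a free module $V$ set
$$T_a(V)=\textstyle\bigwedge^aV\otimes\operatorname{Sym}_{q-a}(V),\qquad 0\le a\le q .$$
The Koszul differentials make
$$0\to T_q(V)\to\cdots\to T_1(V)\to T_0(V)\to0$$
an exact complex, natural in $V$. Since $q^{\rm th}$ powers are additive, there is a natural linear map
$$\theta:\Phi V\to T_0(V),\qquad c\otimes v\mapsto cv^q .$$

Let $X:X^0\to X^1\to\cdots$ be a complex of free modules. The Dold–Kan correspondence (Weibel [1994, §8.4]) gives a cosimplicial module $\widetilde X$ whose normalized complex is $X$. Each $\widetilde X^m$ is a finite direct sum of copies of $X^0,\dots,X^m$, with $X^m$ occurring once. Write $C$ for the complex obtained from a cosimplicial or simplicial module by taking alternating sums of the structure maps. There is a natural inclusion of complexes $X\subset C\widetilde X$, which is the identity in degree $0$.

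Define $A(X)$ to be the total complex of the *truncated* Koszul complex
$$CT_r(\widetilde X)\to\cdots\to CT_1(\widetilde X)\to CT_0(\widetilde X),$$
graded so that $A(X)^m=\bigoplus_{a=0}^rT_a(\widetilde X^{m+a})$. It is a complex of free modules, and
$$A(X)^m=0\quad\text{for } m<-r. \tag{1}$$
The map $\theta$ gives a map of complexes
$$\varepsilon_X:\ \Phi X\subset C(\Phi\widetilde X)\to CT_0(\widetilde X)\subset A(X).$$
Both $A$ and $\varepsilon$ are natural in $X$ and commute with base change.

The first lemma says that $\varepsilon$ kills maps of rank at most $r$. In it, a chain complex $P$ is regarded as a cochain complex with $P_m$ in degree $-m$.

**Lemma 1.5.** *Let $P:\cdots\to P_1\to P_0$ be a complex of free modules. Let $u:P\to X$ be a map of complexes, that is, a map $u:P_0\to X^0$ whose composites with $P_1\to P_0$ and $X^0\to X^1$ vanish. If $I_{r+1}(u)=0$, then $\varepsilon_X\circ\Phi(u)$ is homotopic to zero.*

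*Proof.* Let $\widetilde P$ be the simplicial module corresponding to $P$. Let $Y$ be the total complex of the *full* Koszul complex
$$CT_q(\widetilde P)\to\cdots\to CT_0(\widetilde P).$$
This double complex lies in one quadrant and is exact in each simplicial degree, so $Y$ is exact. As before, $\theta$ gives a map $\varepsilon':\Phi P\to Y$. Since $\Phi P$ is a complex of free modules in nonpositive degrees, $\varepsilon'$ is homotopic to zero. It is therefore enough to factor $\varepsilon_X\circ\Phi(u)$ through $\varepsilon'$.

The hypothesis on $u$ says that it has the same composite with the two faces $\widetilde P_1\to P_0$, and the same composite with the two cofaces $X^0\to\widetilde X^1$. These equalities survive the functor $T_a$. Thus $T_a(u)$ defines a map of complexes $CT_a(\widetilde P)\to CT_a(\widetilde X)$, concentrated in degree $0$. These maps commute with the Koszul differentials. They vanish for $a>r$, because $\bigwedge^{r+1}u=0$. Hence they define a map of complexes $Y\to A(X)$.

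The composite $\Phi P\to Y\to A(X)$ is zero outside degree $0$, where it sends $c\otimes v$ to $c\,u(v)^q$. The same is true of $\varepsilon_X\circ\Phi(u)$. ∎

The second lemma says that over a field $\varepsilon$ loses nothing in positive degrees.

**Lemma 1.6.** *If $R=k$ is a field, then $H^n(\varepsilon_X)$ is injective for every $n\ge1$.*

*Proof.* We have $H^n(\Phi X)=\Phi H^n(X)$. A nonzero element of this space is detected by $\Phi(\lambda)$ for some linear functional $\lambda$ on $H^n(X)$. Every such $\lambda$ comes from a map of $X$ to the complex with $k$ in degree $n$ and zeros elsewhere. By naturality we may assume that $X$ is this complex. Then $\widetilde X^m=0$ for $m<n$, and $\widetilde X^n=k$.

Say that a cosimplicial vector space is *$m$-connected* if its cohomology vanishes in degrees less than $m$. By the Eilenberg–Zilber and Künneth theorems, these bounds add under tensor products. For $b\ge1$ the space $\operatorname{Sym}_b\widetilde X$ is $n$-connected, since it is zero in degrees less than $n$.

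We claim that $\bigwedge^a\widetilde X$ is $a$-connected. This is clear for $a=0$. For $a\ge1$ use the exact sequence
$$0\to\textstyle\bigwedge^a\widetilde X\to\bigwedge^{a-1}\widetilde X\otimes\widetilde X\to\cdots\to\operatorname{Sym}_a\widetilde X\to0 .$$
For $b\ge 1$ the term $\bigwedge^{a-b}\widetilde X\otimes\operatorname{Sym}_b\widetilde X$ is $(a-b+n)$-connected by induction. It stands in position $b-1$ of this right resolution. So $\bigwedge^a\widetilde X$ is $(a+n-1)$-connected, and the claim follows because $n\ge1$.

For $1\le a\le r$ we have $q-a\ge1$, so $T_a(\widetilde X)$ is $(a+n)$-connected. The quotient $A(X)/CT_0(\widetilde X)$ therefore has no cohomology in degrees less than $n$. Consequently
$$H^n\big(CT_0(\widetilde X)\big)\to H^n\big(A(X)\big)$$
is injective. Finally, $\theta$ sends a generator of $\Phi X^n$ to a generator of $T_0(\widetilde X^n)\cong k$. This cocycle is not a coboundary, since $T_0(\widetilde X^{n-1})=0$. ∎

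*Proof of Proposition 1.4.* Suppose first that $R$ has prime characteristic, and take $r=i-1$ in the construction above. Form the dual complexes
$$D^m=F_{i+m}^*\quad(m\in\mathbb Z),\qquad X^m=G_{i+m}^*\quad(m\ge0).$$
Then $\varphi^*$ maps the subcomplex $D^{\ge0}$ to $X$. Write $A=A(X)$, with differential $d_A$, and set
$$g=\varepsilon_X\circ\Phi(\varphi^*):\ \Phi D^{\ge0}\to A .$$

We first extend $g$ to all of $\Phi D$. Let $P_m=D^{-m-1}$ for $m\ge0$, and let $u=(\partial_i\varphi_i)^*:P_0\to X^0$. This is a map of complexes $P\to X$ with $I_{r+1}(u)=0$. Writing $\delta$ for the differential of $\Phi D$, we obtain from Lemma 1.5 maps $h_m:\Phi D^{-m-1}\to A^{-m-1}$ with
$$d_Ah_0=g^0\delta,\qquad d_Ah_m+h_{m-1}\delta=0\quad(m\ge1).$$
Setting $g^{-m-1}=(-1)^mh_m$ gives a map of complexes $g:\Phi D\to A$.

Next let $B$ be as in (H1). We claim that *every* map of complexes $\gamma:\Phi D\to A\otimes B$ is homotopic to zero. The complex $\Phi F$ is standard, since Frobenius does not change the radicals of ideals of minors. Thus $\Phi F\otimes B$ is acyclic. For $m\ge-r$ we have $i+m\ge1$, so the sequence
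$$\operatorname{Hom}(\Phi D^{m+1},A^m\otimes B)\to\operatorname{Hom}(\Phi D^{m},A^m\otimes B)\to\operatorname{Hom}(\Phi D^{m-1},A^m\otimes B)$$
is exact.

By (1), $\gamma$ vanishes in degrees less than $-r$. Suppose that it vanishes in degrees less than some $m\ge-r$. Then $\gamma^m\delta=0$, so $\gamma^m=\sigma\delta$ for some $\sigma:\Phi D^{m+1}\to A^m\otimes B$. Modifying $\gamma$ by the homotopy $\sigma$, we make it vanish in degree $m$ too. As $D$ is bounded, the claim follows.

Since $B\ne\mathfrak mB$, the projection $R\to k$ factors as a composite of module maps $R\to B\to k$. The claim now shows that $g\otimes k$ is homotopic to zero. For $n\ge1$ the map it induces on $H^n$ is
$$H^n(\varepsilon_{X\otimes k})\circ\Phi H^n(\varphi^*\otimes k).$$
By Lemma 1.6 we get $H^n(\varphi^*\otimes k)=0$. This map is the dual of $H_{i+n}(\varphi\otimes k)$, so the proposition holds in prime characteristic.

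For the general case, suppose that we have a counterexample with $H_j(\varphi\otimes k)\neq0$. We may discard the $G_m$ with $m>j$. Let $d=\dim R$. By prime avoidance there is a system of parameters $x_1,\dots,x_d$ such that
$$\text{for } 1\le m\le \min(s,d),\text{ the ideal } I_{r_m}(\partial_m)+(x_{m+1},\dots,x_d)\text{ contains a power of each }x_l. \tag{2}$$
For $d<m\le s$ we have $1\in I_{r_m}(\partial_m)$. Conversely, these containments imply that $F$ is standard.

The condition $H_j(\varphi\otimes k)\ne0$ is equivalent to the existence of $z\in G_j$ and $w\in F_j^*$ such that
$$w(\varphi_jz)=1,\text{ and each entry of }\partial z\text{ and of }w\partial_{j+1}\text{ has a power in }(x_1,\dots,x_d). \tag{3}$$
Fix the exponents, and introduce unknowns for all matrix entries and all coefficients involved. Then (2), (3), the conditions $1\in I_{r_m}(\partial_m)$ for $m>d$, the vanishing of $I_i(\partial_i\varphi_i)$, and the identities that make $\varphi$ a map of complexes form a finite system of equations over $\mathbb Z$. By (H2) there is a counterexample in prime characteristic, which is impossible. ∎

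*Proof of Theorem 1.3.* Let $c$ be the codimension of $J$ in the first case and its grade in the second, and suppose that $c\le i-t$. Write $\mathfrak a_m=I_{r_m}(\partial_m)$. We find a prime $Q\supset J$ such that, in the ring $R/Q$,
$$\operatorname{codim}\,(\mathfrak a_m+Q)/Q\ \ge\ m-c\qquad\text{for all }m. \tag{4}$$

In the first case, choose $Q\supset J$ with $\dim R/Q=\dim R-c$. Then (4) is immediate.

In the second case, let $\mathbf y$ be a maximal regular sequence in $J$, and choose $Q\supset J$ associated to $R/(\mathbf y)$. For any prime $Q'\supset\mathfrak a_m+Q$ we have
$$\operatorname{height}(Q'/Q)\ \ge\ \operatorname{depth}\big(R/(\mathbf y)\big)_{Q'}\ =\ \operatorname{depth}R_{Q'}-c\ \ge\ m-c .$$
The first inequality holds because the depth of a local ring is at most the dimension of its quotient by any associated prime. This gives (4).

The ring $R/Q$ contains a field, because $p\in Q$. By (4), the complex with terms $F_{m+c}\otimes R/Q$, for $m\ge0$, is standard. Truncate and shift $G$ in the same way. Since $i-c\ge t$, the minors of size $i-c$ of $\partial_i\varphi_i$ vanish modulo $Q$. Proposition 1.4, with $i-c$ in place of $i$, gives $H_j(\varphi\otimes k)=0$, a contradiction. ∎

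*Proof of Theorem 0.1.* Continue $F_{n-1}\to\cdots\to F_0$ by a finite free resolution of $M$, obtaining an acyclic complex $F$. Let $\cdots\to G_{n+1}\to G_n=R^m$ be a free resolution of $L$. Continue it to the right by $u$ and the modules $G_a=F_a$ for $a<n$. A lifting of $f$, together with the identity in degrees less than $n$, is a map $\varphi:G\to F$ with $\partial_n\varphi_n=u$. For $j\ge1$ we have $H_{n+j}(\varphi\otimes k)=\operatorname{Tor}_j(f,k)$. Now apply Theorem 1.3 with $i=n$. ∎

Theorem 1.3 can also be applied to the dual of a Koszul complex. (For earlier work on ranks of maps between Koszul complexes, see Puppe [2008].)

**Corollary 1.7.** *Let $R$ be a local ring of dimension $d$ containing a field, and let $K$ be the Koszul complex of a system of parameters. Let $\psi:K\to G$ be a map to a complex of free modules in nonnegative degrees, with $H_0(\psi\otimes k)\ne0$. Then for $2\le n\le d$ and $1\le t\le d-n+1$,*
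$$\operatorname{codim}I_t(\psi_{n-1}\partial_n)\ \ge\ d-n-t+2 .$$

*Proof.* The complex $F_m=K_{d-m}^*$ is isomorphic to $K$, and so is standard. The dual of $\psi$ maps the complex with terms $G_{d-m}^*$, $0\le m\le d$, to $F$. It is nonzero on $H_d(-\otimes k)$. Apply Theorem 1.3 with $j=d$ and $i=d-n+1$. ∎

The extreme values of $n$ recover classical theorems. For $n=d$ we get $\psi_d\ne0$, which is the canonical element theorem of Hochster [1983].

For $n=2$, suppose that $R$ is a domain, and that $y=\sum a_ly_l\in\mathfrak mN$ has an $\mathfrak m$-primary order ideal, where $a_l\in\mathfrak m$. Choose $\lambda_1,\dots,\lambda_d\in N^*$ so that the $\lambda_i(y)$ form a system of parameters. The matrix $\psi_1=(\lambda_i(y_l))$ extends to a map from $K$ to a free resolution of $R/(a_1,a_2,\dots)$, with $\psi_0=1$. Since $\partial\psi_1$ is nonzero and vanishes on the image of $\partial_2$, we get
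$$\operatorname{rank}N\ \ge\ \operatorname{rank}\psi_1\ \ge\ \operatorname{rank}(\psi_1\partial_2)+1\ \ge\ d .$$
This is the generalized principal ideal theorem for $y$.

## 2. Betti Numbers

In this section $(R,\mathfrak m,k)$ is a regular local ring. The next result includes Theorem 0.2.

**Theorem 2.1.** *Let $M$ be a finitely generated $R$-module of rank $r$. Set $s=r$ if $R$ contains a field, and $s=r+1$ otherwise. Then for all $j\ge1$,*
$$\beta_j(M)\ \le\ \sum_{i=0}^s\beta_{j+i}\big(E_i(M)\big).$$

*Proof.* Let $P$ be a free resolution of $M$. Splice it, by means of the versal map, to the complex $X$ of the introduction, and stop at $X^s$:
$$G:\quad\cdots\to P_1\to P_0\xrightarrow{\ u\ }X^0\to\cdots\to X^s\to0 .$$
Index $G$ so that $G_0=X^s$ and $G_{s+1}=P_0$. Then
$$H_{s+1-i}(G)=E_i(M)\ \ (0\le i\le s),\qquad H_m(G)=0\ \ (m>s+1),$$
and $H_{s+1+j}(G\otimes k)=\operatorname{Tor}_j(M,k)$ for $j\ge1$.

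Let $F$ be a finite free resolution of $H_0(G)$, and lift the identity of $H_0(G)$ to a map $\varphi:G\to F$. The map $\partial_{s+1}\varphi_{s+1}=\varphi_su$ factors through $M$, so its minors of size $r+1$ vanish.

Apply Theorem 1.3 with $i=s+1$ and $t=r+1$. The ideal $J$ is $pR$, which has codimension $s-r$. This is less than $i-t+1$, so
$$H_{s+1+j}(\varphi\otimes k)=0\qquad\text{for all }j\ge1 .$$

Let $N$ be the mapping cone of $\varphi$, shifted so that there is a triangle $N\to G\to F$. Then $H_m(N)=H_m(G)$ for $m\ge1$, and $N$ has no other homology. By what we have just shown, $H_{s+1+j}(N\otimes k)$ maps onto $\operatorname{Tor}_j(M,k)$. The spectral sequence
$$\operatorname{Tor}_a\big(H_m(N),k\big)\ \Longrightarrow\ H_{a+m}(N\otimes k)$$
bounds the dimension of $H_{s+1+j}(N\otimes k)$ by
$$\sum_{m=1}^{s+1}\beta_{s+1+j-m}\big(H_m(G)\big)\ =\ \sum_{i=0}^s\beta_{j+i}\big(E_i(M)\big). \qquad ∎$$

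**Example 1.1 continued.** The module $L$ has rank $n$, and its dual is the module of relations on $y_0,\dots,y_n$. The Koszul complex shows that $E_i(L)=0$ for $i<n$ and $E_n(L)=k$. Since $\beta_1(L)=1=\beta_{n+1}(k)$, equality holds in Theorem 0.2, and the last term of the sum cannot be dropped.

Bruns [1976] showed that every finite free resolution occurs, apart from its first few terms, as the resolution of a three-generated ideal. In particular, the rank of a module puts no bound on its projective dimension. Theorem 0.2 shows where a long resolution must come from.

**Corollary 2.2.** *Suppose that $R$ contains a field. If $M$ is a nonfree finitely generated module of rank $r$, then there is an index $i\le r$ such that $E_i(M)\ne0$ and*
$$\operatorname{depth}E_i(M)\ \le\ \operatorname{depth}M-i .$$

*Proof.* Take $j=\operatorname{pd}M$ in Theorem 0.2. Then $\operatorname{pd}E_i(M)\ge j+i$ for some $i\le r$. Apply the Auslander–Buchsbaum formula. ∎

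Evans and Griffith [1981] deduced from the syzygy theorem that an unmixed three-generated ideal of height two is Cohen–Macaulay. We can drop the unmixedness hypothesis and bound the resolution in terms of the remaining primary components.

**Corollary 2.3.** *Suppose that $R$ contains a field. Let $I$ be an ideal of height two generated by three elements, and let $I^{\rm un}$ be the intersection of its primary components of height two. Then*
$$\beta_j(R/I)\ \le\ \beta_j(I^{\rm un}/I)\qquad\text{for all } j\ge3 .$$
*In particular, $R/I$ is Cohen–Macaulay or $\operatorname{depth}R/I\ge\operatorname{depth}I^{\rm un}/I$.*

*Proof.* Write $I=(f,g,h)$ with $f,g$ a regular sequence, and let $M$ be the module of relations on $f,g,h$. It is reflexive of rank two, so $E_0(M)=E_1(M)=0$. Since $R$ is factorial, $M^*\cong M$. Hence
$$E_2(M)\cong\operatorname{Ext}^1_R(M,R)\cong\operatorname{Ext}^3_R(R/I,R).$$
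For $j\ge3$, Theorem 0.2 now gives
$$\beta_j(R/I)=\beta_{j-2}(M)\le\beta_j\big(\operatorname{Ext}^3_R(R/I,R)\big).$$

It remains to identify this Ext module. Put $\mathfrak b=(f,g):h$, and consider the exact sequence
$$0\to R/\mathfrak b\xrightarrow{\ h\ }R/(f,g)\to R/I\to0 .$$
On modules over $R/(f,g)$, the functor $\operatorname{Ext}^2_R(-,R)$ agrees with $\operatorname{Hom}(-,R/(f,g))$. Thus $\operatorname{Ext}^3_R(R/I,R)$ is the cokernel of
$$R/(f,g)\to\big((f,g):\mathfrak b\big)/(f,g),\qquad 1\mapsto h .$$
By linkage, $(f,g):\mathfrak b=I^{\rm un}$, so this cokernel is $I^{\rm un}/I$. The last assertion follows from the Auslander–Buchsbaum formula. ∎
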